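# A MORERA TYPE THEOREM FOR A MOVING CURVE

Claude

*Autonomous unpublished manuscript*

## Introduction

The main result of this paper is the following.

**Theorem.** *Let $1\le k\le\infty$. The space of $C^k$ Jordan curves contains a dense $G_\delta$ set $\mathcal G$ with the following property. Let $\gamma\in\mathcal G$, and let $\sigma_t$, $0\le t\le1$, be any $C^2$ path of Möbius transformations with no poles on or inside $\gamma$. Put $\gamma_t=\sigma_t(\gamma)$, let $D_t$ be the interior of $\gamma_t$, and assume that*

*(a) $\bar D_0\cap\bar D_1=\emptyset$;*

*(b) the curves $\gamma_t$ are pairwise distinct, and none of them has identically zero normal velocity.*

*If $f$ is continuous on $\bigcup\gamma_t$ and extends holomorphically inside every $\gamma_t$, then $f$ is holomorphic in $\bigcup D_t$.*

*The set $\mathcal G$ contains every $C^k$ curve that bounds a quadrature domain.*

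Here a $C^k$ Jordan curve is a $C^k$ embedding of the circle. A quadrature domain is a Jordan domain whose Riemann map is rational; see [AS]. Condition (a) implies $\bigcup D_t\subset\bigcup\gamma_t$. If $\Gamma(\theta,t)$ parametrizes the family, the second part of (b) means that for each $t$ the Jacobian $v(\theta,t)$ of $\Gamma$ is nonzero for some $\theta$. Thus (b) says only that the family is an embedded arc in the space of curves.

One set $\mathcal G$ serves for all motions. The curve may be translated along any embedded path, rotated and rescaled. We assume no convexity, no symmetry, and nothing about the envelope.

Deciding which one-parameter families of curves test analyticity in this way is known as the strip problem. Agranovsky and Val'sky [AV] considered all congruent copies of a curve, and Globevnik [G1] considered its rotations about a point. For real analytic $f$, circles were studied by Agranovsky and Globevnik [AG] and by Ehrenpreis [E], and general real analytic families by Agranovsky [A1, A2].

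For continuous $f$, Tumanov [T1] settled the cases of a circle, an ellipse and certain lenses sliding along a line, and asked about general curves. In [T2] he allowed a circle to move along a curved path and change its radius, assuming (a) and that no two circles are nested.

Globevnik [G3] treated a real analytic curve with an axis of symmetry, sliding perpendicularly to that axis. Lawrence [La] treats $L^p$ functions on translates of circles and perturbed ellipses, and points out that the existing results depend on real analytic curves. As far as we know, the circle was the only curve known to test continuous functions under general motions.

The set $\mathcal G$ comes from a category argument, and the boundaries of quadrature domains are the only members we can name. Section 2 gives two explicit complements. The first concerns real analytic curves such as the ellipse, under motions that are not piecewise real analytic; such a motion may be arbitrarily short. The second concerns completely arbitrary Jordan curves under an open set of motions. We do not settle every pair of a curve and a motion. For example, our results do not cover an ellipse translated along a curved real analytic path.

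We lift the family to $\mathbb C^2$ as in [AG] and use Cauchy integrals in the fibers. This is the method of Lewy [L], applied to the strip problem in [T2] and [G3]. There the fibers are made of simple loops, whereas here they may wind and cross in any manner. To handle this we use the exponential of a Cauchy integral and its rationality, an idea of Wermer [W] and Harvey and Lawson [HL]. The final count generalizes the count of passages through infinity in [T2].

## 1. Proof of the main theorem

Let $\Delta$ be the unit disc. Steps 1–5 prove the following statement, and Step 6 deduces the theorem. We need measurable $f$ because Step 6 takes weak limits.

**Proposition.** *Let $\psi_t$, $0\le t\le1$, be a $C^1$ path in the space of rational functions of degree $N$. Suppose each $\psi_t$ is finite and injective on $\bar\Delta$, and the curves $\gamma_t=\psi_t(b\Delta)$ satisfy (a) and (b). Let $f$ be a bounded Borel function on $\mathbb C$ such that $f\circ\psi_t|_{b\Delta}\in H^\infty$ for almost every $t$. Then $f$ agrees almost everywhere in $\bigcup D_t$ with a holomorphic function.*

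We use three classical facts.

(F1) The Cauchy integral of a bounded function over a $C^1$ arc has finite nontangential limits from both sides almost everywhere. The left limit minus the right limit is the function (Calderón [C]).

(F2) A holomorphic function on one side of a $C^1$ arc vanishes identically if its nontangential limits vanish on a set of positive length (Luzin–Privalov; see [K]).

(F3) A series $\sum_{j\ge0}a_j\lambda^{-j}$ over a field is a rational function of degree at most $n$ if and only if the matrix $(a_{i+j+1})_{i,j\ge0}$ has rank at most $n$ (Kronecker).

*Step 1.* We lift the family to a singular hypersurface $M$.

Assume $|f|\le1$, and put
$$
Z(\zeta,t)=\psi_t(\zeta),\qquad W(\zeta,t)=\overline{\psi_t(1/\bar\zeta)}.
$$
The map $(Z,W):\bar\Delta\times[0,1]\to\mathbb C\times\mathbb P^1$ is $C^1$ and holomorphic in $\zeta$. On the cylinder $\Sigma=b\Delta\times[0,1]$ we have $W=\bar Z$. Let $M$ be the image of the map, and let the *leaf* $X_t$ be the image of $\bar\Delta\times\{t\}$. Over $D_t$ this leaf is the graph of the Schwarz function
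$$
S(z,t)=W(\psi_t^{-1}(z),t),
$$
which is meromorphic with $N$ poles.

The Jacobian $v$ of $Z|_\Sigma$ is real analytic in $\theta$, so by (b) it is nonzero almost everywhere. Hence $Z|_\Sigma$ pulls null sets back to null sets. The form $dW\wedge dZ$ equals $\partial_tS\,dt\wedge dZ$ for $|\zeta|<1$ and restricts to $d\bar Z\wedge dZ$ on $\Sigma$. Therefore $\partial_tS(\cdot,t)\not\equiv0$ for every $t$.

For $s\ne t$, the functions $S(\cdot,s)$ and $S(\cdot,t)$ do not agree on any open set. Otherwise the rational curves $(Z,W)(\mathbb P^1,s)$ and $(Z,W)(\mathbb P^1,t)$ coincide. A point $(z,\bar z)$ on the second curve satisfies $z=\psi_t(\zeta)=\psi_t(1/\bar\zeta)$ for some $\zeta$, so $z\in\bar D_t$. Thus $\gamma_s\subset\bar D_t$, and likewise $\gamma_t\subset\bar D_s$. This gives $D_s=D_t$, contrary to (b).

By (a), the set $U=\mathbb C\setminus(\bar D_0\cup\bar D_1)$ is connected. Call a point of $M\cap(U\times\mathbb C)$ *good* if it has only one preimage $(\zeta,t)$, this preimage has $|\zeta|<1$, and $\partial_tS\ne0$ there. Near a good point, $M$ is a $C^1$ hypersurface $w=S(z,t)$, where $t$ runs over a small interval $J$. Its $+$ and $-$ sides lie to the left and right of the oriented arcs $t\mapsto S(z,t)$.

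For each $t$, the point $(z,S(z,t))$ is good for almost every $z\in D_t\cap U$. Indeed, the poles of $S(\cdot,t)$, the zeros of $\partial_tS(\cdot,t)$, and the solutions of $S(z,t)=\bar z$ form a null set. Any other exceptional $z$ is a zero of $h(z,s)=S(z,s)-S(z,t)$ for some $s\ne t$. At such a zero, $\partial_z^jh=0$ and $\partial_z^{j+1}h\ne0$ for some $j\ge0$. By the implicit function theorem, these points $z$ lie on countably many $C^1$ curves $z=z(s)$.

By Fubini's theorem, the points that are not good form the image of a null subset of $\bar\Delta\times[0,1]$. Together with Sard's theorem, this gives:

(G) Almost every small translate of a polygonal path in $U\times\mathbb C$ has its vertices off $M$, and meets $M$ only at finitely many good points, transversally.

Let $F(z,t)$, $z\in D_t$, be the bounded holomorphic extension of $f|_{\gamma_t}$, with $F=0$ for the exceptional $t$. Then $F$ is measurable and $|F|\le1$. Call $t_0\in(0,1)$ *stationary* if $\partial_tF=0$, in the sense of distributions, near $(z_0,t_0)$ for some $z_0\in D_{t_0}$. The same then holds for every $z_0\in D_{t_0}$, because $\int F(z,t)\chi'(t)\,dt$ is holomorphic in $z$ for test functions $\chi$ with short support. Let $T$ be the open set of stationary parameters. Our goal is $T=(0,1)$.

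*Step 2.* We construct a holomorphic function $R$ off $M$.

For $z\in U$ put $I_z=\{t:z\in D_t\}$. Let $(z,w),(z,w')\notin M$ and $|\lambda|>1$. Put
$$
G=\log\Big(1-\frac F\lambda\Big),\qquad K(\xi)=\frac1{\xi-w}-\frac1{\xi-w'},
$$
$$
\Phi=\int_{I_z}G\,K(S)\,\partial_tS\,dt,\qquad R(z,w,w',\lambda)=\exp\frac{\Phi}{2\pi i}.
\tag{1}
$$

Fix $w,w',\lambda$ and a disc $V\subset U$ such that $V\times\{w,w'\}$ misses $M$. The form $K(\xi)\,d\xi$ is holomorphic on $\mathbb P^1\setminus\{w,w'\}$. Hence over $V$ we have $K(W)\,dW\wedge dZ=H\,dt\wedge d\zeta$, where $H$ is holomorphic in $\zeta$ and continuous up to $\Sigma$. In particular $\Phi\in L^1_{\rm loc}(V)$. For $\eta\in C_c^\infty(V)$, Fubini's theorem and Green's formula give
$$
\int\Phi\,d\eta\wedge dz
=\int_0^1dt\int_\Delta GH\,d(\eta\circ\psi_t)\wedge d\zeta
=\int_0^1dt\int_{b\Delta}GH\,\eta(Z)\,d\zeta .
$$
Up to sign, the last expression is the integral over $\Sigma$ of the pullback by $Z$ of the form
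$$
\eta(z)\log\Big(1-\frac{f(z)}\lambda\Big)K(\bar z)\,d\bar z\wedge dz .
$$
The degree of $Z|_\Sigma$ at a point of $U$ is the difference of the winding numbers of $\gamma_0$ and $\gamma_1$ about it, which is zero. By the area formula, the integral vanishes. So $\partial_{\bar z}\Phi=0$.

Since $\Phi$ is also holomorphic in $w,w',\lambda$, formula (1) agrees for almost every $z$ with a function holomorphic in all four variables. We keep the name $R$ for it. Clearly $R=1$ for large $|z|$, and
$$
R(z,w,w',\lambda)\,R(z,w',w'',\lambda)=R(z,w,w'',\lambda).
\tag{2}
$$

Write $R=1+\sum_{j\ge1}a_j\lambda^{-j}$. Each $a_j$ is a polynomial in Cauchy integrals of powers of $F$. Let $(z_0,w_0)$ be a good point, and fix $w'$ with $(z_0,w')\notin M$. By (F1), for almost every $z$ near $z_0$, the $a_j$ have nontangential limits from both sides at $w=S(z,t)$ for almost every $t\in J$. The resulting formal series satisfy
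$$
R^+=\Big(1-\frac{F(z,t)}\lambda\Big)R^- .
\tag{3}
$$

*Step 3.* We show that $R$ is rational in $\lambda$, of locally bounded degree.

By (F3), the inequality $\deg R\le n$ is equivalent to the vanishing of certain polynomials in the $a_j$. So it spreads from an open set to the whole connected component of the domain of $R$.

Suppose it holds on one side of $M$ near a good point. By (3), the boundary series from the other side has degree at most $n+1$. Apply (F2) to the corresponding polynomials in the $a_j$. We get $\deg R\le n+1$ on the other side for almost every $z$, and then for all $z$ by continuity.

The set $M$ is compact, and its slices $\{w:(z,w)\in M\}$ have zero area. So $U$ is covered by discs $V$ for each of which there is a disc $B\subset\mathbb C$ with $(V\times B)\cap M=\emptyset$. Fix $w'\in B$, and suppose $\deg R$ is bounded on some open subset of $V\times B$. By (G) and the two preceding paragraphs, it is bounded on every component of $(V\times\mathbb C)\setminus M$. By (2), it is then locally bounded for $z\in V$ and all admissible pairs $w,w'$.

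This last property therefore passes from $V$ to every disc of the cover that meets $V$. It holds for distant discs, where $R=1$. Since $U$ is connected, it holds everywhere.

*Step 4.* We count the zeros and poles of $R$ that depend on $w$.

Fix $w'$ and a ball in the $(z,w)$ space on which $R$ is defined. By (F3), $R$ is a rational function of $\lambda$ with coefficients meromorphic in the ball. Off a proper analytic subset we can write locally
$$
R=\prod_j\big(\lambda-\lambda_j(z,w)\big)^{m_j},
$$
where the $\lambda_j$ are distinct holomorphic functions and the $m_j$ are integers. Since $R=1$ at $\lambda=\infty$, we have $\sum m_j=0$. Define
$$
\nu=\sum\{m_j:\ \partial_w\lambda_j\not\equiv0\}.
$$
This number is constant in the ball, since a proper analytic subset does not separate it. By (2), changing $w'$ multiplies $R$ by a factor independent of $w$, which does not affect $\nu$. Thus $\nu$ is a well defined, locally constant function on $(U\times\mathbb C)\setminus M$.

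Let $\nu^\pm$ be its values on the two sides of a good point, and let $J$ be the corresponding interval. We claim that
$$
\text{either }\ \nu^+=\nu^-\ \text{ and }\ J\subset T,
\qquad\text{or }\ \nu^+=\nu^-+1\ \text{ and }\ J\cap T=\emptyset .
\tag{4}
$$

Fix $z$ near the good point, outside a null set. Then (3) holds, the slice through $z$ meets the set where the factorization is valid on each side, and no root with $\partial_w\lambda_j\not\equiv0$ is constant on this slice. For $c\in\mathbb C$, let $m^\pm(c)$ be the order of $R$ at $\lambda=c$ for generic $w$ on the $\pm$ side. Since $\sum m_j=0$, we have
$$
\nu^\pm=-\sum_c m^\pm(c).
$$

By (F3), on each side we can write $R=(\lambda-c)^{m^\pm(c)}P/Q$. Here $P$ and $Q$ are polynomials in $\lambda$ whose coefficients are polynomials in the $a_j$, and neither $P(c)$ nor $Q(c)$ vanishes identically in $w$. By (F2), the boundary values of $P(c)$ and $Q(c)$ are nonzero almost everywhere. So $R^\pm$ has order $m^\pm(c)$ at $c$ for almost every $t\in J$. Now (3) gives
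$$
m^+(c)-m^-(c)=\mathbf 1_{\{F(z,t)=c\}}-\mathbf 1_{\{c=0\}}
\qquad\text{for almost every }t\in J .
$$
Hence each level set of $F(z,\cdot)$ is null or of full measure in $J$.

Summing over $c$, we find two cases. If $F(z,\cdot)$ is almost everywhere constant on $J$, then $\nu^+=\nu^-$. Otherwise $\nu^+=\nu^-+1$, and $F(z,\cdot)$ is not almost everywhere constant on any subinterval. Since $\nu^\pm$ do not depend on $z$, this proves (4).

*Step 5.* We show that $T=(0,1)$ and finish the proof of the proposition.

Assume first that no $D_t$ with $0<t<1$ lies in $D_0$ or in $D_1$. Then each such $D_t$ meets $U$, so its leaf has a good point. By (4), $T$ is open and closed in $(0,1)$.

Suppose $T$ is empty. Take $|w|$ large. By the argument principle, the equation $S(z,t)=w$ has $N$ roots in $D_t$. They form continuous paths $z_1(t),\dots,z_N(t)$, each going from $D_0$ to $D_1$. Let $L\subset U$ be a closed polygon that surrounds $\bar D_0$ but not $\bar D_1$. By (G), after moving $L$ and $w$ slightly, $L\times\{w\}$ meets $M$ transversally at finitely many good points.

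Each such point corresponds to exactly one pair $(j,t_*)$. Transversality gives $\partial_zS\ne0$, so $z_j'=-\partial_tS/\partial_zS$ there. To first order,
$$
\frac{w-S(z,t_*)}{\partial_tS}=\frac{z-z_j(t_*)}{z_j'(t_*)} .
$$
So the $+$ side of $M$ corresponds to the left side of the path $z_j$. By (4), $\nu$ increases by 1 whenever $L$ crosses one of the paths from right to left, and decreases by 1 at the opposite crossings.

Each path starts inside $L$ and ends outside. The total change of $\nu$ around $L$ is therefore $\pm N$. This is impossible because $\nu$ is single valued. Hence $T=(0,1)$ in this case.

Next we prove the following assertion.

(∗) Suppose $(\alpha,\beta)\subset T$ contains two parameters whose closed domains are disjoint. Then there is a holomorphic function $g$ on $O=\bigcup_{\alpha<t<\beta}D_t$ such that $f=g$ almost everywhere in $O$.

After a change on a null set, $F$ is holomorphic in $z$ and locally independent of $t\in(\alpha,\beta)$. Consider a point $z\in\gamma_\tau$, $\alpha<\tau<\beta$, at which $v\ne0$. Near $(z,\tau)$, the curves $\gamma_t$ foliate a neighborhood of $z$, and $F$ is a holomorphic function of $z$ alone. Taking boundary values, we see that $f$ equals this function almost everywhere near $z$.

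Now let $s\in(\alpha,\beta)$ and $z\in D_s$. One of the two disjoint closed domains misses $z$. So the component of $\{t:z\in D_t\}$ containing $s$ has an endpoint $\tau\in(\alpha,\beta)$, and $z\in\gamma_\tau$. By Sard's theorem, $v\ne0$ there for almost every $z$. Thus $f(z)=F(z,s)$ for almost every $z\in D_s$. The functions $F(\cdot,s)$ therefore patch together to give $g$, which proves (∗).

Finally we drop the extra assumption. Put
$$
t_0=\max\{t:D_t\subset D_0\},\qquad t_1=\min\{t\ge t_0:D_t\subset D_1\}.
$$
The special case applies to the subfamily on $[t_0,t_1]$, so $(t_0,t_1)\subset T$. Let $(\alpha,\beta)$ be the component of $T$ containing this interval, and take $O$ and $g$ from (∗).

Suppose $\alpha>0$. By (4), the leaf $X_\alpha$ has no good point, so $D_\alpha$ lies in $D_0$ or in $D_1$. The connected set $O$ contains $D_\alpha$ and meets both $D_0$ and $D_1$. Hence it meets $\gamma_\alpha$. For almost every $t$ near $\alpha$, the functions $F(\cdot,t)$ and $g$ then have the same boundary values on an arc of $\gamma_t$. So they coincide on a small disc that does not depend on $t$. This gives $\alpha\in T$, a contradiction.

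Thus $\alpha=0$, and likewise $\beta=1$. The proposition follows from (∗).

*Step 6.* We construct the set $\mathcal G$.

Fix a countable set $\mathcal E\subset C_c^\infty(\mathbb C)$ that is sufficient for testing the equation $\partial_{\bar z}f=0$ on any open set. For example, take the rational translates and dilates of a mollifier. Represent Möbius transformations by matrices of determinant 1.

For an integer $n\ge1$ and $\eta\in\mathcal E$, let $\mathcal B(n,\eta)$ be the set of curves $\gamma$ for which there are a path $\sigma_t$ and a function $f$, as in the hypotheses of the theorem, such that:

1. The matrix entries of $\sigma_t$ have $C^2$ norms at most $n$, and the denominator of $\sigma_t$ has modulus at least $1/n$ on and inside $\gamma$.
2. We have $\operatorname{dist}(D_0,D_1)\ge1/n$, and $\max_\theta|v(\theta,t)|\ge1/n$ for all $t$. The Hausdorff distance from $\gamma_s$ to $\gamma_t$ is at least $|s-t|/n$.
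3. Some $D_s$ contains the $1/n$-neighborhood of $\operatorname{supp}\eta$. Moreover $|f|\le1$ and $\big|\int f\,\partial_{\bar z}\eta\,dA\big|\ge1/n$.

If the conclusion of the theorem fails for some motion of $\gamma$, then $\gamma$ belongs to one of these sets. The only point to check is the bound on the Hausdorff distance. For $s$ near $t$ it holds because $\Gamma$ is a local diffeomorphism at some point of each curve. For the other pairs it follows from (b) and compactness.

Let $\mathcal G$ be the complement of the union of the closures of the sets $\mathcal B(n,\eta)$. This is a $G_\delta$ set with the required property. We claim that it contains every $C^k$ curve $\gamma$ that bounds a quadrature domain.

Otherwise $\gamma$ is the limit of curves $\gamma^j$ in one set $\mathcal B(n,\eta)$, with paths $\sigma^j_t$ and functions $f_j$. Extend each $f_j$ by zero. Passing to a subsequence, we may assume that $\sigma^j\to\sigma$ in $C^1$ and $f_j\to f$ weak* in $L^\infty(\mathbb C)$. The parametrizations $\Gamma_j$ converge to $\Gamma$ in $C^1$, and the inequalities above persist in the limit.

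Let $\psi$ be the Riemann map for $\gamma$. It is rational, and $\psi'\ne0$ on $\bar\Delta$ because $\gamma$ has no cusps. The maps $\psi_t=\sigma_t\circ\psi$ satisfy the assumptions of the proposition.

We have $f_j\circ\Gamma_j\to f\circ\Gamma$ weak*. Indeed, since $v\ne0$ almost everywhere, it suffices to test against a continuous $\phi$ supported near a point where $v\ne0$. There the $\Gamma_j$ are diffeomorphisms for large $j$, with Jacobians $v_j$. The functions $(\phi/|v_j|)\circ\Gamma_j^{-1}$ converge in $L^1$, so the assertion follows by a change of variables.

The moments $\int f_jz^m\,dz$, $m\ge0$, vanish on every curve of the $j$-th family. Integrating against functions of $t$ and passing to the limit, we obtain
$$
\int_{\gamma_t}fz^m\,dz=0\qquad\text{for all }m\ge0\text{ and almost every }t .
$$
By Runge's theorem, $(f\circ\psi_t)\,\psi_t'\in H^\infty$, and hence $f\circ\psi_t\in H^\infty$. The proposition now gives $\int f\,\partial_{\bar z}\eta\,dA=0$, contrary to condition 3. This proves the claim.

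It remains to see that these curves are dense. Approximate a given curve by a real analytic one, $\gamma$, with Riemann map $\psi$. The Taylor polynomials $\psi^{(m)}$ of $\psi$ are injective on $\bar\Delta$ for large $m$, and $\psi^{(m)}\circ\psi^{-1}\circ\gamma\to\gamma$ in $C^k$. The theorem is proved.

**Remark.** The proposition allows every $C^1$ deformation within quadrature domains of a fixed order, not only Möbius motions. For $N=1$ it gives the conclusion of [T2] for $C^1$ families of circles, which may be nested.

## 2. Results for other curves

In this section the motions are rigid. For $\sigma(z)=e^{i\alpha}z+\beta$ we write $\sigma^*(w)=e^{-i\alpha}w+\bar\beta$.

Let $\gamma$ be real analytic, with interior $D$ and a real analytic defining function $\rho$ that is negative in $D$. Given a $C^2$ path $\sigma_t$, put $\rho(z,t)=\rho(\sigma_t^{-1}z)$. Call $z\in\gamma_t$ an *edge point* if $\partial_t\rho=0$, $\partial_t^2\rho>0$, and the derivative of $\partial_t\rho$ along the positively oriented curve $\gamma_t$ is nonzero. The sign of that derivative is the *sign* of the edge point.

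These are points where $\gamma_t$ touches the sides of the strip it sweeps out. For example, let a convex curve be translated along a path whose curvature is less than the minimum curvature of the curve. Then each $\gamma_t$ has edge points of both signs.

**Theorem′.** *Let $\gamma$ be a real analytic Jordan curve whose Riemann map has a non-rational derivative, for example a non-circular ellipse. Suppose each $\gamma_t=\sigma_t(\gamma)$, $0<t<1$, has edge points of both signs. Suppose also that the parameters near which the arc $\sigma_t$ fails to be a real analytic submanifold of the motion group accumulate at a point of $(0,1)$.*

*Let $f$ be continuous on $\bigcup\gamma_t$ and extend holomorphically inside every $\gamma_t$. Then $f$ is holomorphic near every point at which some $\gamma_t$, $0<t<1$, has nonzero normal velocity. If (a) holds, then $f$ is holomorphic in $\bigcup D_t$.*

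A failure of real analyticity was used as a hypothesis by Dinh [D], in a related problem about complex lines. The first half of our proof follows the pattern of Steps 2–4 of [T1]. The propagation argument is a one-sided form of the theorem of Hanges and Treves [HT], which we prove directly.

*Proof.* Let $S$ be the Schwarz function of $\gamma$, which is holomorphic near $\gamma$ and equals $\bar z$ on $\gamma$. Put $S(z,t)=\sigma_t^*S(\sigma_t^{-1}z)$. Define $F$ and $T$ as before; now $F$ is continuous. By the proof of (∗), it suffices to show that $T=(0,1)$. Fix $t_0\in(0,1)$.

*Extension near an edge point.* Write $S(z,t)-\bar z=\rho(z,t)\,a(z,t)$. Differentiating in $\bar z$ gives $-1=\rho_{\bar z}a+\rho\,a_{\bar z}$. So at an edge point of $\gamma_{t_0}$ we have $a\ne0$ and $a_t/a=-\rho_{\bar zt}/\rho_{\bar z}$. Hence $\partial_t\arg a$ is nonzero there, and its sign is opposite to the sign of the edge point.

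Choose a small interval $J$ about $t_0$, and then a small disc $V$ about the edge point. For $z\in V$, the set $I_z=\{t\in J:\rho(z,t)<0\}$ is either empty or a relatively compact subinterval of $J$. It is empty for $z$ in some open subset of $V$.

Since $\arg a$ is monotone in $t$, the path $t\mapsto S(z,t)$, $t\in I_z$, is a Jordan curve $C_z$ through $\bar z$. Its orientation is the sign of $\partial_t\arg a$. The computation of Step 2 shows that
$$
\Phi_0(z,w)=\frac1{2\pi i}\int_{I_z}F\,\frac{\partial_tS\,dt}{S-w}
$$
is holomorphic in $z\in V$ for large $w$. It vanishes where $I_z$ is empty. Consequently $\Phi_0(z,w)=0$ whenever $w$ lies outside $C_z$.

*Extension along the leaf.* There is a thin inner collar of $\gamma_{t_0}$ on which $\partial_tS(\cdot,t_0)\ne0$. Let $A$ be a relatively compact annulus in this collar, parallel to $\gamma_{t_0}$, which meets the discs $V$ of two edge points of opposite signs. Let $\chi(t)$ have very small support and equal 1 near $t_0$. For $z\in A$ put
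$$
\Phi(z,w)=\frac1{2\pi i}\int\chi F\,\frac{\partial_tS\,dt}{S-w}.
$$
This defines holomorphic functions $\Phi^\pm$ on the two sides of the hypersurface $w=S(z,t)$.

Take $z_1\in A\cap V$. Near $(z_1,S(z_1,t_0))$, on the side exterior to $C_z$, we have $\Phi=\Phi-\Phi_0$. The difference $\Phi-\Phi_0$ is an integral over $I_z$ with weight $\chi-1$. This weight vanishes near $t_0$ and equals $-1$ at both ends of $I_z$. By the computation of Step 2, the difference is holomorphic in a full neighborhood of the point.

The exterior side is the $+$ side for one edge point and the $-$ side for the other. Thus each of $\Phi^+$ and $\Phi^-$ continues across the hypersurface near some point of the leaf $w=S(z,t_0)$.

Use the coordinate $\omega=(w-S(z,t_0))/\partial_tS(z,t_0)$. The hypersurface becomes $\omega=(t-t_0)+O((t-t_0)^2)$. For small $\epsilon>0$, expand
$$
\Phi^+=\sum_j b_j(z)(\omega-i\epsilon)^j .
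$$
Cauchy's estimates give $|b_j|\le C_\epsilon(\epsilon/2)^{-j}$ on $A$. On a fixed small disc in $A$ they give $|b_j|\le C\delta^{-j}$, with $\delta$ independent of $\epsilon$.

By the two constants theorem, on any compact subset of $A$ the radius of convergence is at least $(\epsilon/2)^{1-\kappa}\delta^\kappa$, where $\kappa>0$ is independent of $\epsilon$. This exceeds $2\epsilon$ for small $\epsilon$. So $\Phi^+$ continues across $\omega=0$, and the same holds for $\Phi^-$.

Put $\Psi=\Phi^+-\Phi^-$, and fix a closed curve $\gamma'\subset A$ parallel to $\gamma_{t_0}$. The jump formula gives
$$
F(z,t)=\Psi(z,S(z,t))
\tag{5}
$$
for $z$ near $\gamma'$ and $t$ near $t_0$, where $\Psi$ is holomorphic.

If $\partial_w\Psi\equiv0$, all $t$ near $t_0$ are stationary. Otherwise none are, because a real hypersurface is a set of uniqueness. Hence $T$ is open and closed in $(0,1)$.

*A stationary parameter.* Take for $t_0$ the accumulation point in the hypothesis, normalize $\sigma_{t_0}$ to be the identity, and suppose $\partial_w\Psi\not\equiv0$. For $z$ near $\gamma'$ and $\sigma$ near the identity, put
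$$
u(z,\sigma)=\Psi(\sigma z,\sigma^*S(z)).
$$
Let $Y$ be the set of $\sigma$ for which $u(\cdot,\sigma)$ extends holomorphically inside $\gamma'$. It is a real analytic set, defined by the equations $\int_{\gamma'}uz^m\,dz=0$, $m\ge0$. By (5), it contains $\sigma_t$ for $t$ near $t_0$.

A real analytic set of dimension one has only isolated singular points. So our hypothesis forces $Y$ to have dimension at least two at the identity. Hence $Y$ contains a real analytic surface $Y'$ close to the identity.

Identify the Lie algebra of the motion group with the fields $p(z)=i\alpha z+\beta$. Put $p^*(w)=-i\alpha w+\bar\beta$, and let $\mathcal L_p$ be the corresponding left invariant derivative. The chain rule gives
$$
\mathcal L_pu-p\,\partial_zu=V_p\,\Psi_2,\qquad V_p=p^*(S)-p\,S',
$$
where $\Psi_2$ is the $w$-derivative of $\Psi(\sigma z,\sigma^*w)$ at $w=S(z)$. If $\mathcal L_p$ is tangent to $Y'$ at $\sigma$, the left side extends holomorphically inside $\gamma'$.

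On $\gamma$, the function $V_p$ is a nonzero multiple of the normal component of $p$. Since $\gamma$ is not a circle, $V_p\not\equiv0$ for $p\ne0$. It follows that $\Psi_2(\cdot,\sigma)\not\equiv0$ for $\sigma$ in a dense open subset of $Y'$. Otherwise $\partial_w\Psi$ would vanish on a real hypersurface swept out by the curves $z\mapsto(\sigma z,\sigma^*S(z))$.

For such $\sigma$, the quotient $V_p/V_q$ is meromorphic in $D$ for all nonzero $p,q$ in the tangent plane of $Y'$, regarded as a plane in the Lie algebra. If this plane does not depend on $\sigma$, it is a subalgebra, so it is the plane of translations. If two different planes occur, they meet in a line and span the Lie algebra, so all the quotients $V_p/V_q$ are meromorphic. In both cases
$$
\frac{V_1}{V_i}=\frac{1-S'}{-i(1+S')}
$$
is meromorphic in $D$, and therefore so is $S'$.

Let $\psi$ be the Riemann map. Differentiating the identity $S(\psi(\zeta))=\overline{\psi(1/\bar\zeta)}$ now shows that $\psi'$ is rational, a contradiction. So $t_0\in T$, and Theorem′ follows.

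Our last result requires no regularity of the curve. It is a local form of the theorem of [AV]. Open families of circles were studied in [G2].

**Theorem″.** *Let $\gamma$ be any Jordan curve, with interior $D$, and let $\mathcal U$ be a connected open set of rigid motions. Let $f$ be continuous on $\Omega=\bigcup_{\sigma\in\mathcal U}\sigma(\gamma)$ and extend holomorphically inside each $\sigma(\gamma)$. Then $f$ is holomorphic in $\Omega$ in each of the following cases:*

*(i) $D$ is not a quadrature domain;*

*(ii) two of the sets $\sigma(\bar D)$, $\sigma\in\mathcal U$, are disjoint.*

*If $D$ is a quadrature domain and $\mathcal U$ is a sufficiently small neighborhood of the identity, the conclusion fails.*

*Proof.* For (i), we may assume that the identity is in $\mathcal U$ and prove that $f$ is holomorphic near $\gamma$. Let $A(D)$ be the algebra of functions on $\gamma$ that extend continuously to $\bar D$ and holomorphically to $D$.

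Average $f\circ\tau$ against a smooth approximate identity on the group. This gives smooth functions $u$ converging to $f$ near $\gamma$, with $u\circ\sigma\in A(D)$ for all $\sigma$ in a fixed neighborhood of the identity. Put $g=\partial_{\bar z}u$ and $g_c(z)=g(z+c)$. Differentiating with respect to translations and rotations, we find
$$
g_c\in A(D),\qquad \bar z\,g_c\in A(D)\qquad\text{for }|c|<\epsilon ,
$$
with $\epsilon$ independent of the averaging.

Suppose some $g_c$ is not identically zero on $\gamma$. Then for every $z_0\in\gamma$ there is a $c$ with $g_c(z_0)\ne0$. Otherwise every $g_c$ would vanish on an arc about $z_0$, and hence on all of $\gamma$.

The quotient $S$ of the extensions of $\bar zg_c$ and $g_c$ is independent of $c$. So it is meromorphic in $D$, has finitely many poles, and is continuous up to $\gamma$ with boundary values $\bar z$. The formula $\overline{S(\psi(1/\bar\zeta))}$ then continues the Riemann map $\psi$ meromorphically to the whole sphere. Thus $D$ is a quadrature domain, contrary to (i). Hence $u$, and therefore $f$, is holomorphic in the $\epsilon$-neighborhood of $\gamma$.

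For (ii), we may now assume that $D$ is a quadrature domain. The positions of $\gamma$ form a manifold of dimension three, or two if $\gamma$ is a circle. The positions given by $\mathcal U$ form a connected open subset of it. Through any of them passes a smooth embedded arc in this subset whose ends satisfy (a). Such an arc satisfies (b), so the proposition applies. Therefore $f$ is holomorphic in $\sigma(D)$ for every $\sigma\in\mathcal U$, and these domains cover $\Omega$.

Finally, let $D$ be a quadrature domain with Schwarz function $S$. Let $P$ be a polynomial whose zeros are the poles of $S$, with multiplicities. By interpolation, there is a polynomial $Q$ such that $S-e^Q/P$ is holomorphic in $D$. By Mergelyan's theorem, we can approximate this function on $\bar D$ by a polynomial $r$ so closely that $|S-r|$ is bounded away from zero.

For $\sigma$ near the identity, $|\sigma^*S(z)-r(\sigma z)|$ is still bounded away from zero on $\bar D$. Consequently
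$$
f(z)=\frac1{\bar z-r(z)}
$$
extends holomorphically inside every such curve $\sigma(\gamma)$, although it is not holomorphic. Theorem″ is proved.
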